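\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Generic regularity for the one-phase problem]{On generic regularity for the one-phase free boundary problem in dimension nine}
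\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minimizers of the one-phase problem can be singular from dimension seven on. For almost every boundary datum they are known to be regular up to dimension eight. For minimal hypersurfaces the next dimension is reached through Simons' inequality, which is not available for the one-phase problem.

We replace that inequality by a comparison between the solutions seen from two different singular points. We prove that generic minimizers in $\R^9$ have smooth free boundaries, unless some minimizing cone in $\R^7$ both violates a weak form of Simons' bound and fails to be strictly minimizing. In every dimension $n\ge9$, the singular points not modelled on such cones, or on their limits, generically have dimension less than $n-9$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the singular points of non-negative minimizers of the Alt--Caffarelli functional \cite{AC}
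\begin{equation}\label{J}
J(u)=\int_{B_1}\left\{|\nabla u|^2+\chi_{\{u>0\}}\right\},\qquad B_1\subset\R^n.
\end{equation}

\subsection{Brief description of the problem}

A minimizer is harmonic in $\{u>0\}$, and $|\nabla u|=1$ on the free boundary $\de\{u>0\}$. The free boundary is smooth outside a closed set $\Sing(u)$. Blow-ups at points of $\Sing(u)$ are non-flat $1$-homogeneous minimizers, which we call \emph{singular cones}.

The functional \eqref{J} is the sharp interface limit of the combustion equation $\Delta u=\frac12\beta(u)$. Fern\'andez-Real and Ros-Oton \cite{FR} conjectured that entire minimizers for that equation are one-dimensional as long as there are no singular cones, and Audrito and Serra \cite{AS} proved it. The critical dimension is now known as well. There are no singular cones for $n\le6$, by \cite{CJK,JS} and the recent preprint \cite{OAI}, and there is one in $\R^7$ \cite{DJ}. Hence $\dim\Sing(u)\le n-7$, and this is sharp.

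\subsection{Some natural open problems}

For $n\ge7$ one would like to know whether singularities survive a perturbation of the data.

\begin{defi}\label{def.family}
A \emph{monotone family} is a family $(u^t)_{t\in(0,1)}$ of minimizers in $B_1$ whose boundary data $g^t\ge0$ are Lipschitz, uniformly bounded, and satisfy, for $s<t$,
\[
g^t\ge g^s\ \text{ on }\de B_1,\qquad g^t-g^s\ge t-s\ \text{ on }\{g^s>0\}.
\]
\end{defi}

Fern\'andez-Real and Yu \cite{FY} studied such families. Combined with \cite{OAI}, their results say that for almost every $t$ the set $\Sing(u^t)$ is empty if $n\le8$, and has dimension at most $n-8$ in general. The first open case is the following.

\begin{question}\label{q}
In $\R^9$, is $\Sing(u^t)$ empty for almost every $t$?
\end{question}

For area-minimizing hypersurfaces, whose critical dimension is eight, generic regularity was proved in dimension $8$ in \cite{HS}, in dimensions $9$ and $10$ in \cite{CMS}, and in dimension $11$ in \cite{CMSW}. Question~\ref{q} corresponds to dimension $10$. The proof in that case uses that positive Jacobi fields on a singular cone grow faster than $|x|^{-1}$ at the vertex, a consequence of Simons' inequality. To our knowledge, no such bound has been proved for general one-phase cones.

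\subsection{Singular cones in dimension seven}

Let $\bC$ be a singular cone in $\R^7$. Its link $\Sigma=\{\bC>0\}\cap\mathbb S^6$ is smooth and connected. Let $\nu=\nabla\bC$ be the inner normal and $H=-\bC_{\nu\nu}$ the mean curvature of the free boundary. Set
\begin{equation}\label{Lambda}
\Lambda(\bC)=\sup_\varphi\frac{\int_{\de\Sigma}H\varphi^2-\int_\Sigma|\nabla\varphi|^2}{\int_\Sigma\varphi^2}=\gamma(5-\gamma),\qquad \gamma=\gamma(\bC)\in(0,\tfrac52].
\end{equation}
If $\varphi_1>0$ is the maximizer, then $|x|^{-\gamma}\varphi_1$ and $|x|^{\gamma-5}\varphi_1$ are positive Jacobi fields. The analogue of Simons' bound would be $\Lambda\ge5$, which gives $\gamma>1.38$. For axially symmetric cones it follows from the computation in \cite{FR}.

By \cite{DJS} (see also \cite{ESV}), there are global minimizers $\bC_-\le\bC\le\bC_+$ with smooth free boundaries, disjoint from that of $\bC$, whose blow-down is $\bC$. When $\gamma<\frac52$ we say, following the characterization of Hardt and Simon \cite{HS}, that $\bC$ is \emph{strictly minimizing} if both approach $\bC$ at the slower of the two Jacobi rates. That is, for some $p\in\Sigma$ and $c>0$,
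\begin{equation}\label{strict}
|\bC_\pm-\bC|(rp)\ge c\,r^{-\gamma}\quad\text{for all large }r.
\end{equation}

\begin{defi}
A singular cone $\bC$ in $\R^7$ is \emph{exceptional} if $\gamma(\bC)\le\frac65$ and $\bC$ is not strictly minimizing. Let $\cE$ be the closure of the set of cones in $\R^n$ that, up to a rotation, are exceptional cones extended trivially in $n-7$ variables. We denote by $\Sing^*(u)$ the set of singular points of $u$ that have no blow-up in $\cE$.
\end{defi}

\subsection{Our results}

Our main result gains one dimension away from exceptional cones. It assumes neither uniqueness of blow-ups, nor symmetry or integrability of the cones.

\begin{thm}\label{thm.main}
Let $n\ge9$, and let $(u^t)$ be a monotone family. Then, for almost every $t$,
\begin{enumerate}[(i)]
\item if $n=9$, then $\Sing^*(u^t)=\emptyset$;
\item if $n\ge10$, then $\dim_{\mathcal H}\Sing^*(u^t)\le n-9-c_n$, where $c_n>0$ depends only on $n$.
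\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Suppose that each singular cone in $\R^7$ either has $\gamma>\frac65$ or is strictly minimizing. Then, in every monotone family in $\R^9$, almost every minimizer has a smooth free boundary.
\end{cor}

\begin{rem}
This falls short of a full answer to Question~\ref{q}, because we do not prove that exceptional cones do not exist. We know no singular cone in $\R^7$ with either of the two properties that define them. Strict minimality is used only in Lemma~\ref{lem.liouville}(ii).
\end{rem}

The next observation replaces axial symmetry by a topological condition. It applies to the cone of \cite{DJ}.

\begin{prop}\label{prop.disc}
If $\de\Sigma$ is disconnected, then $\Lambda(\bC)\ge5$. In particular, $\bC$ is not exceptional.
\end{prop}

Let us describe the idea behind Theorem~\ref{thm.main}. If $X\in\Sing(u^t)$ and $X'\in\Sing(u^{t'})$, the arguments of \cite{FY,CMS} give roughly $|t-t'|\lesssim|X-X'|^{1+\gamma}$. In $\R^9$ the union of all the singular sets may have dimension two, so those arguments need $\gamma>1$. We look instead at
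\[
u^{t'}(X'+\cdot\,)-u^t(X+\cdot\,).
\]
Both terms are close to cones at all small scales. We deduce that the linearization of their difference contains no Jacobi field of degree less than one. As a consequence, at each scale, either the singular points lie near an algebraic curve or the solution becomes more translation invariant at an almost linear rate. In the first case the exponent $1+\gamma$ suffices, and in the second it improves to almost $2+\gamma$.

The scheme of comparing the size of the union of the singular sets with a separation rate comes from \cite{FRS,CMS,FY}. The use of a \L ojasiewicz inequality, and the analysis of Jacobi fields on cylinders, go back to Simon \cite{S83,S93}. For one-phase cones with an isolated singularity see \cite{EnSV,CV}. Non-concentration estimates and three-annulus arguments near strictly minimizing cylinders appear in the work of Sz\'ekelyhidi \cite{Sz}.

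\subsection{Organization of the paper}

Section~\ref{sec.2} collects basic facts and proves Proposition~\ref{prop.disc}. Section~\ref{sec.3} studies differences of singular solutions. Section~\ref{sec.4} proves Theorem~\ref{thm.main}.

\section{Basic properties of solutions}\label{sec.2}

\subsection{Notation and known facts}

We write $k=n-7$, $X=(x,y)\in\R^7\times\R^k$, $\rho=|x|$, and
\[
w_r=w(r\,\cdot)/r,\qquad \|w\|_r=\|w_r\|_{L^2(B_1)}.
\]
Distances between functions are measured with $\|\cdot\|_1$. We pass to subsequences without relabelling.

We use the standard theory \cite{V}. Minimizers are uniformly Lipschitz and nondegenerate near free boundary points. They are compact for locally uniform and $H^1_{\rm loc}$ convergence, and their free boundaries converge as well. The convergence is smooth near regular points of the limit. The Weiss energy
\[
W(u,r)=J(u_r)-\int_{\de B_1}u_r^2
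\]
is nondecreasing in $r$, and is constant only on cones. A global minimizer has connected positivity set and satisfies $|\nabla u|\le1$ \cite{ESV}.

Let $\cU$ be the compact set of singular cones in $\R^n$. By \cite{OAI}, the translations that fix a cone $U\in\cU$ form a subspace of dimension at most $k$, its \emph{spine}. If the dimension is $k$ we call $U$ a \emph{cylinder}. Up to a rotation we then have $U(x,y)=\bC(x)$, and we put $\gamma(U)=\gamma(\bC)$. This is a continuous function on the compact set of cylinders. A cylinder is \emph{admissible} if $\gamma\le\frac65$ and $\bC$ is strictly minimizing.

\begin{defi}
A minimizer $u$ in $B_{1/\eta}$ is \emph{$\eta$-conical} if $0\in\Sing(u)$ and $W(u,1/\eta)-W(u,0^+)\le\eta$. A sequence $u_i$ is \emph{conical} if $u_i$ is $\eta_i$-conical with $\eta_i\to0$.
\end{defi}

If $u_i$ is conical and $r_i\le1$, then $(u_i)_{r_i}$ is conical, and a subsequence converges to an element of $\cU$.

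For a $k$-dimensional subspace $\Pi$, define
\[
e_\Pi(u,r)^2=r^{-n}\int_{B_r}|\nabla_\Pi u|^2,\qquad \eps(u,r)=\min_\Pi e_\Pi(u,r).
\]
We write $e(u,r)$ when $\Pi=\{0\}\times\R^k$.

Let $u$ be $\eta$-conical with $\eta$ small, and let $r\le1$. By compactness, the matrix $r^{-n}\int_{B_r}\nabla u\otimes\nabla u$ has at most $k$ eigenvalues below some $c(n)>0$. Hence any two $k$-planes satisfy $|\Pi-\Pi'|\le C(e_\Pi(u,r)+e_{\Pi'}(u,r))$. Comparing the optimal planes at consecutive scales, we get
\begin{equation}\label{axis}
e_\Pi(u,r_N)\le C\Big(e_\Pi(u,r_0)+\sum_{l=0}^N\eps(u,r_l)\Big)
\end{equation}
whenever $r_l\le1$ and $\frac12\le r_{l+1}/r_l\le2$ for all $l$.

Finally, we recall that monotone families are ordered. If $s<t$, then $\max(u^s,u^t)$ is a minimizer, so $\max(u^s,u^t)-u^s$ is harmonic in $\{u^s>0\}$. Each component of this set reaches a boundary point where $g^t>g^s>0$. Thus $u^t>u^s$ in $\{u^s>0\}$, and the maximum principle gives $u^t-u^s\ge c(t-s)u^s$. With a smaller $c>0$,
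\begin{equation}\label{order}
u^t-u^s\ge c\,(t-s)\,u^t\quad\text{in }B_1.
\end{equation}

\subsection{Jacobi fields}

A \emph{Jacobi field} of a minimizer $U$ is a harmonic function $w$ in $\{U>0\}$ that is smooth up to the regular part of the free boundary and satisfies $w_\nu+Hw=0$ there. We set $w=0$ outside $\overline{\{U>0\}}$. Examples are the derivatives of $U$ and the function $U-X\cdot\nabla U$.

\begin{lem}\label{lem.lin}
Let $u_i,v_i$ be minimizers converging to $U$ in an open set $G$ that contains no singular point of $U$. Let $K\subset G$ be compact.
\begin{enumerate}[(i)]
\item For large $i$, $\|v_i-u_i\|_{L^\infty(K)}\le C\|v_i-u_i\|_{L^2(G)}$.
\item If $v_i-u_i=O(\delta_i)$ locally in $G$, then a subsequence of $(v_i-u_i)/\delta_i$ converges a.e.\ to a Jacobi field $w$. If $X_i\to X\in G$, then $\limsup|v_i-u_i|(X_i)/\delta_i\le|w(X)|$. If $w>0$ on $K\cap\overline{\{U>0\}}$, then $u_i\le v_i$ on $K$ for large $i$.
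\item If $u_i\le v_i$, and $G\cap\{U>0\}$ is connected and contains $p$, then $v_i-u_i\le C(v_i-u_i)(p)$ on $K$ for large $i$.
\end{enumerate}
\end{lem}

\begin{proof}
This is the usual linearization. Away from the free boundary, $v_i-u_i$ is harmonic. Near a regular point we use the partial hodograph transform. The difference of the two transformed functions solves a linear elliptic problem with an oblique boundary condition in a half-ball, and the coefficients converge smoothly. Its $L^2$ and $L^\infty$ norms are comparable to those of $v_i-u_i$, up to slightly changing the domain. The claims follow from Schauder estimates and the Harnack inequality.
\end{proof}

In the same situation, the $C^l(K\cap\overline{\{u_i>0\}})$ norms of a Jacobi field of $u_i$ are bounded by a multiple of its $L^2(G)$ norm.

\subsection{Separation of ordered solutions}

Fix $c_0>0$ such that $\max_{B_1}U\ge2c_0$ for all $U\in\cU$. The next lemma is a version of Simon's decay lemma \cite{S08}; compare \cite{CMS,FY}.

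\begin{lem}\label{lem.growth}
There are $\gamma_0\in(0,\frac1{20}]$ and $c_1>0$, depending only on $n$, with the following property. Let $\psi\ge0$ be a Jacobi field of $U\in\cU$ in $\R^n\setminus\Sing(U)$, and let $S(r)=\int_{B_1}\psi_r\,(U-c_0)_+$. Then
\[
S(r)\ge c_1r^{-1-2\gamma_0}S(1)\quad\text{for }r\le1.
\]
If $U$ is a cylinder with $\gamma(U)\ge\frac65$, then $S(r)\ge c_1r^{-2-2\gamma_0}S(1)$.
\end{lem}

\begin{proof}
Define $\Lambda(U)$ by the quotient in \eqref{Lambda} on the link of $U$ in $\mathbb S^{n-1}$, using functions that vanish near $\Sing(U)$. Suppose that $0<a<\frac{n-2}2$ and $a(n-2-a)<\Lambda(U)$. Let $\varphi\ge0$ maximize the quotient among functions that vanish on a small neighbourhood of $\Sing(U)$. It is a weak subsolution of the eigenvalue problem on the whole link. Hence $f(r)=\int\psi(r\omega)\varphi(\omega)\,d\omega$ satisfies
\[
r^2f''+(n-1)rf'+a(n-2-a)f\le0.
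\]
This says that $r^{n-1-2a}(r^af)'$ is nonincreasing. If it were positive somewhere, $f$ would be negative near $0$. So $r^af$ is nonincreasing, and the Harnack inequality gives $S(r)\ge cr^{-1-a}S(1)$. Since regular parts converge smoothly, the same $a$ and a uniform $c$ work for all cones near $U$. By compactness, it remains to find $a$ for each $U$.

Since $|\nabla U|\le1$ and $U$ is not flat, Hopf's lemma gives $H>0$ at regular points. The singular set has zero capacity, so we can test with functions converging to $1$. Thus $\Lambda(U)>0$, and any small $a$ works.

Suppose now that $U=\bC(x)$ and $0<a<\gamma$. Then $\rho^{-a}\varphi_1$ satisfies the boundary condition, has degree $-a$, and
\[
\Delta(\rho^{-a}\varphi_1)=\big(\gamma(5-\gamma)-a(5-a)\big)\rho^{-a-2}\varphi_1>0.
\]
As $a<\frac52$, it can be cut off near $\{\rho=0\}$ at arbitrarily small cost. Hence $\Lambda(U)>a(n-2-a)$. If $\gamma\ge\frac65$ we take $a=\frac{11}{10}$.
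\end{proof}

\begin{lem}\label{lem.ordered}
Let $u_i\to U$ and $v_i\to V$ be conical sequences, and let $X_i\to X$. Suppose that $u_i$ and $v_i(\cdot-X_i)$ are ordered. Then $U=V$, and $X$ lies in the spine of $U$.
\end{lem}

\begin{proof}
Say $U\le V(\cdot-X)$. By homogeneity $U\le V(\cdot-sX)$ for all $s>0$, so $U\le V$. Both links have first Dirichlet eigenvalue $n-1$. Hence $U$ is a multiple of $V$, and the free boundary condition gives $U=V$. Now $-X\cdot\nabla U$ is a non-negative Jacobi field of degree zero. It vanishes by Lemma~\ref{lem.growth}.
\end{proof}

\subsection{Admissible cylinders}

Let $U=\bC(x)$ be admissible. Let $\varphi_j$ be an orthonormal basis of eigenfunctions on $\Sigma$, with $-\Delta\varphi_j=\mu_j\varphi_j$ and $\de_\nu\varphi_j+H\varphi_j=0$. Let $d_j$ be the larger root of $d(d+5)=\mu_j$, so that $-\gamma=d_1<d_2\le\cdots$. We choose the basis so that seven of its elements span the functions $\de_{x_l}\bC$. We call their indices \emph{translational}; they have $d_j=0$. The set
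\[
\mathcal D=\{d_j+q:\ j\ge1,\ q=0,1,2,\dots\}
\]
is discrete.

\begin{lem}\label{lem.exp}
Let $w\in L^2(B_R)$ be a Jacobi field of $U$ such that $\rho^3w$ is locally bounded in $B_R$. Then
\[
w=\sum_j\rho^{d_j}\varphi_j\,h_j(\rho,y),
\]
where $h_j$ is a series of homogeneous polynomials, even in $\rho$, and is determined by $h_j(0,\cdot)$. Terms of different degrees are orthogonal on every $B_r$. In particular,
\begin{equation}\label{I}
I(w,r):=r^{-n}\int_{B_r}w^2=\sum_{d\in\mathcal D}a_d\,r^{2d},\qquad a_d\ge0.
\end{equation}
\end{lem}

\begin{proof}
Let $b=6+2d_j$. The function $h=\rho^{-d_j}\int_\Sigma w\varphi_j$ solves
\[
h_{\rho\rho}+\frac b\rho h_\rho+\Delta_yh=0,
\]
and $h=O(\rho^{-a})$ with $a=3+d_j$. Since $d_j>-2$, we have $0<a<b-1$. For $\max(a-2,0)<a'\le a$, $K$ large and $\kappa>0$, the function
\[
|y-y_0|^2\rho^{-a}+K\rho^{-a'}+\kappa\rho^{1-b}
\]
is a supersolution near $(0,y_0)$. Comparing $\pm h$ with a multiple of it and letting $\kappa\to0$, we get $h=O(\rho^{-a'})$. After finitely many steps the exponent is as small as we wish. Caccioppoli's inequality then shows that $\int\rho^b|\nabla h|^2$ is locally finite. Such solutions have an orthogonal expansion in homogeneous polynomial solutions that are even in $\rho$; see \cite[Appendix~1]{S93}. The equation determines the coefficients of $\rho^2,\rho^4,\dots$ from $h(0,\cdot)$.
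\end{proof}

\begin{lem}\label{lem.liouville}
Let $U=\bC(x)$ be admissible.
\begin{enumerate}[(i)]
\item A Jacobi field with $|w|\le K\rho^{-2}$ in $\R^n$ is zero.
\item A global minimizer with $|V-U|\le K\rho^{-2}$ in $\R^n$ equals $U$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The quotient of $w$ by $(\rho^{-\gamma}+\rho^{\gamma-5})\varphi_1$ tends to zero as $\rho\to0$ and as $\rho\to\infty$, uniformly in $y$. A nonzero supremum or infimum would be attained by a limit of translates of $w$ in $y$. This contradicts the strong maximum principle or Hopf's lemma.

(ii) Regard $\bC_+$ as a function on $\R^n$, and note that $|V_\lambda-U|\le K\lambda^{-3}\rho^{-2}$. We claim that, given $\lambda_1>0$, there is $R$ such that
\[
V_\lambda\le\bC_+\quad\text{in }\{\rho\ge R\},\quad\text{for all }\lambda\ge\lambda_1.
\]
Otherwise, translate in $y$ and rescale around offending points with $\rho_i\to\infty$. By \eqref{strict}, $\delta_i=((\bC_+)_{\rho_i}-\bC)(p)\ge c\rho_i^{-1-\gamma}$. The rescaled $V_\lambda$ differs from $U$ by $O(\rho_i^{-3})=o(\delta_i)$ away from the spine. So the difference of the two rescaled solutions, divided by $\delta_i$, converges to a positive Jacobi field. By Lemma~\ref{lem.lin} they are ordered at the offending points, a contradiction.

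As $\lambda\to\infty$, $V_\lambda\to U$ uniformly. Hence $V_\lambda\le\bC_+$ everywhere for large $\lambda$. Decrease $\lambda$, and suppose that the inequality first stops holding at some $\lambda_0>0$. By the claim, a limit of translates of $V_{\lambda_0}$ in $y$ touches $\bC_+$ from below, at a point in the closure of its positivity set. By the strong maximum principle (see \cite{ESV} for free boundary points), the two coincide. This contradicts \eqref{strict}, because $\gamma<2$.

Thus $V\le\lambda\bC_+(\cdot/\lambda)$ for all $\lambda>0$, and $\lambda\to0$ gives $V\le U$. The same argument with $\bC_-$ gives $V\ge U$.
\end{proof}

\subsection{Cones with disconnected free boundary}

We test stability with a harmonic form, as is done for minimal surfaces in \cite{Ros}.

\begin{proof}[Proof of Proposition~\ref{prop.disc}]
Let $h$ be harmonic in $\Sigma$, equal to $1$ on one boundary component and to $0$ on the others. On $\de\Sigma$ we have $\nabla h=h_\nu\nu$ and $h_{\nu\nu}=-Hh_\nu$. Bochner's formula on $\mathbb S^6$ gives
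\[
\int_{\de\Sigma}H|\nabla h|^2=\int_\Sigma\left\{|\nabla^2h|^2+5|\nabla h|^2\right\}.
\]
Now take $\varphi=|\nabla h|$ in \eqref{Lambda}.
\end{proof}

\section{Differences of singular solutions}\label{sec.3}

The goal of this section is Proposition~\ref{prop.modes}. Informally, a Jacobi field of degree less than one grows under rescaling, so it would eventually push a solution away from all cones. Two things could stop this growth: the cone, and with it the spectrum, could drift, or the difference could concentrate on the spine. We first rule out both.

\subsection{Cylinders do not drift}

\begin{lem}\label{lem.drift}
There is $\alpha\in(0,\frac12]$ with the following property. If $u_i$ is conical and
\[
\sum_{j=0}^{N_i}e(u_i,2^{-j})^\alpha\to0,
\]
then $\|(u_i)_{2^{-N_i}}-u_i\|_1\to0$.
\end{lem}

\begin{proof}
\emph{Step 1.} For $g\ge0$ on $\mathbb S^6$, let $\cF(g)=\int_{\{g>0\}}(|\nabla g|^2-6g^2+1)$. We claim that, if the graph of $g$ over $\overline{\{g>0\}}$ is close in $C^5$ to that of a singular cone $\bC$, then
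\begin{equation}\label{LS}
|\cF(g)-\cF(\bC)|^{1-\alpha}\le C\|\Delta g+6g\|_{C^1(\{g>0\})}+C\big\||\nabla g|^2-1\big\|_{C^2(\de\{g>0\})}.
\end{equation}
Such functions $g$ are parametrized by small functions $\zeta$ on $\overline\Sigma$ through
\[
g\Big(\frac{\omega-\zeta\nabla\bC}{|\omega-\zeta\nabla\bC|}\Big)=(1+\zeta)\,\bC(\omega),
\]
where gradients are taken on the sphere. To first order, $g-\bC=b\zeta$ with $b=\bC+|\nabla\bC|^2>0$. In these coordinates $\cF$ is an integral over $\Sigma$ whose integrand is analytic in $(\zeta,\nabla\zeta)$.

The first variation of $\cF$ is therefore an analytic map from a neighbourhood of $0$ in $C^{2,1/2}(\overline\Sigma)$ to $C^{0,1/2}(\overline\Sigma)\times C^{1,1/2}(\de\Sigma)$. Its norm is bounded by the right-hand side of \eqref{LS}. Its differential at $0$ is, up to nonvanishing factors,
\[
\zeta\mapsto\big((\Delta+6)(b\zeta),\ (\de_\nu+H)(b\zeta)\big),
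\]
which is Fredholm of index zero. Under these conditions, the \L ojasiewicz--Simon inequality \cite{S83}, in the form of \cite[Theorem~2]{FM}, bounds $|\cF(g)-\cF(\bC)|^{1-\alpha}$ by a multiple of the norm of the first variation. This proves \eqref{LS}.

In particular, $\cF$ is locally constant on the compact set of singular cones in $\R^7$. Hence $\alpha$ and $C$ can be chosen independently of $\bC$.

\emph{Step 2.} Drop the index $i$, and put $e_j=e(u,2^{-j})$. Each $u_{2^{-j}}$, $j\le N$, is $o(1)$-close to a cylinder with spine $\{0\}\times\R^k$. Consider the slice
\[
g(s,\omega)=e^su(e^{-s}\omega,0),\qquad s\in T_j=[(j+1)\log2,\,(j+2)\log2].
\]
It is smoothly close to a singular cone in $\R^7$. By continuity in $s$, all these cones have the same value $\Theta$ of $\cF$.

Near the slice, the rescaled Jacobi fields $\nabla_yu$ are $O(e_j)$ in every $C^l$. Hence, on $T_j$ and in every $C^l$,
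\begin{equation}\label{slice}
\begin{aligned}
g_{ss}-7g_s+\Delta g+6g&=O(e_j)&&\text{in }\{g>0\},\\
g_s^2+|\nabla g|^2-1&=O(e_j)&&\text{on }\de\{g>0\}.
\end{aligned}
\end{equation}
Let $\cW(s)=\cF(g(s))-\Theta-\int g_s^2$, which is uniformly $o(1)$. Differentiating,
\begin{align*}
\cW'&=-2\int g_s(g_{ss}+\Delta g+6g)+\int_{\de\{g>0\}}\frac{g_s}{|\nabla g|}\big(1-g_s^2-|\nabla g|^2\big)\\
&=-14\int g_s^2+O(e_j).
\end{align*}

Let $\delta_j^2=\int_{T_j}\int g_s^2$. Up to scaling, $g_s$ is the restriction to the slice of the Jacobi field $u-X\cdot\nabla u$. The $y$-gradient of this field is $-(X\cdot\nabla)\nabla_yu=O(e_j)$. So its restriction solves a seven-dimensional Robin problem with data $O(e_j)$. Consequently, $g_s=O(\delta_j+e_j)$ in $C^4$ near the midpoint of $T_j$.

We apply \eqref{LS} and \eqref{slice} at the midpoint, and use that $\operatorname{osc}_{T_j}\cW\le C(\delta_j^2+e_j)$. This gives
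\[
|\cW|^{1-\alpha}\le C(\delta_j+e_j^{1/2})\quad\text{on }T_j.
\]
Let $\Delta_j$ be the decrease of $\operatorname{sign}(\cW)|\cW|^\alpha$ across $T_j$, and let $K$ be large. If $\delta_j^2\ge Ke_j$, then $\cW$ decreases by at least $\delta_j^2$, so $\Delta_j\ge c\delta_j$. Otherwise, $\delta_j+|\Delta_j|\le Ce_j^\alpha$. Summing,
\[
\sum_{j\le N}\delta_j\le C\sup|\cW|^\alpha+C\sum_{j\le N}e_j^\alpha\to0.
\]
Thus the curve $s\mapsto g(s)$ has length $o(1)$ in $L^2(\mathbb S^6)$. The limits of $u_i$ and $(u_i)_{2^{-N_i}}$ are cones independent of $y$ with the same slice, so they coincide.
\end{proof}

\subsection{Non-concentration on the spine}

\begin{lem}\label{lem.nc}
Let $u_i,v_i$ be conical sequences converging to an admissible cylinder $U=\bC(x)$. For each $s<1$ there is $K$ such that, in $B_s$ and for large $i$,
\[
|\nabla_yu_i|\le K\,e(u_i,1)\,\rho^{-3},\qquad |v_i-u_i|\le K\big(e(u_i,1)+\|v_i-u_i\|_1\big)\rho^{-2}.
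\]
\end{lem}

Since $\rho^{-3}\in L^2_{\rm loc}$, the corresponding normalized functions converge strongly in $L^2_{\rm loc}(B_1)$, and Lemma~\ref{lem.exp} applies to their limits.

\begin{proof}
Let $d(X)=1-|X|$ and $E_i=e(u_i,1)+\|v_i-u_i\|_1$. Set
\[
A_i(X)=\max\big\{|u_i(X)-u_i(x,0)|,\ |v_i(X)-u_i(x,0)|\big\},\qquad M_i=\max_{\overline B_1}d^n\rho^2A_i.
\]
Note that $M_i\to0$.

\emph{Step 1: $|\nabla_yu_i|\le C_sM_i\rho^{-3}$ in $B_s$.}
Suppose that this fails at points $(x_i,y_i)$, with constants tending to infinity, and let $\rho_i=|x_i|$. By the Lipschitz bound, $m_i=M_i\rho_i^{-3}\to0$. By the definition of $M_i$, the functions $(u_i)_{\rho_i}$ converge to a cylinder with spine $\{0\}\times\R^k$. The rescalings by $\rho_i$ around $(0,y_i)$ converge to the same cylinder near the point $(x_i/\rho_i,0)$, and are therefore uniformly regular there.

Let $f$ be this last rescaling or, near the free boundary, its hodograph transform in a direction of $\R^7$. For $h\in\R^k$ with $|h|\le c$, the function $f(\cdot+(0,h))-f$ is $O(m_i)$ and solves a linear elliptic problem. So its gradient is $O(m_i)$. Thus $\de_{y_l}f$ has oscillation $O(m_i)$ and average $O(m_i)$ on segments of length $c$ in the direction $y_l$. Hence $\nabla_yf=O(m_i)$, a contradiction.

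It now suffices to prove that $M_i\le CE_i$; the gradient bound then follows by taking $v_i=u_i$. Suppose that $M_i>iE_i$. Let the maximum be attained at $X_i=(x_i,y_i)$, and write $\rho_i=|x_i|$, $d_i=d(X_i)$, and $\delta_i=A_i(X_i)/\rho_i$. Let $\tilde v_i\in\{u_i,v_i\}$ be the function that realizes $A_i(X_i)$.

\emph{Step 2: $\delta_i\le C$ and $(u_i)_{\rho_i}\to U$.}
Both claims are clear unless $\rho_i\to0$. In that case, the point $X'=(2x_i,(1-\rho_i)y_i)$ satisfies $d(X')\ge(1-o(1))d_i$ and $A_i(X')\ge A_i(X_i)-C\rho_i$. Maximality gives $\delta_i\le C$.

Hence $M_i\le C\rho_i^3$, and Step~1 yields $e(u_i,r)\le C(\rho_i/r)^3$ for $r\le\frac12$. By Lemma~\ref{lem.drift}, $(u_i)_{L_i\rho_i}\to U$ whenever $L_i\to\infty$ and $L_i\rho_i\le1$ is dyadic. Since $u_i$ is conical, we can let $L_i\to\infty$ so slowly that $(u_i)_{\rho_i}$ has the same limit.

\emph{Step 3: the case $d_i/\rho_i\to\infty$.}
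Let $a_i=(u_i)_{\rho_i}$ and $b_i=\tilde v_i((0,y_i)+\rho_i\,\cdot)/\rho_i$. By maximality,
\[
|b_i-a_i|\le(2+o(1))\,\delta_i\,\rho^{-2}\ \text{ on bounded sets},\qquad |b_i-a_i|(x_i/\rho_i,0)=\delta_i.
\]
If $\delta_i\to\delta>0$, the limit of $b_i$ contradicts Lemma~\ref{lem.liouville}(ii). If $\delta_i\to0$, the limit of $(b_i-a_i)/\delta_i$ is nonzero by Lemma~\ref{lem.lin}(ii), and it contradicts Lemma~\ref{lem.liouville}(i).

\emph{Step 4: the case $d_i\le C\rho_i$.}
Let $r_i=\frac14\min(d_i,\rho_i)\ge cd_i$. This time, let $a_i$ and $b_i$ be the rescalings by $r_i$ of $u_i$ around $(x_i,0)$ and of $\tilde v_i$ around $X_i$. Integrating $\nabla_yu_i$ along segments parallel to $(0,y_i)$, we get $\|b_i-a_i\|_1\le E_ir_i^{-1-n/2}$. On the other hand,
\[
t_i:=|b_i-a_i|(0)\ge M_id_i^{-n}r_i^{-1}.
\]
So $\|b_i-a_i\|_1=o(t_i)$. The Lipschitz bound gives $\|b_i-a_i\|_1\ge c\,t_i\min(1,t_i)^{n/2}$. Therefore $t_i\to0$ and $b_i-a_i\to0$.

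By Step~2, either $a_i\to\infty$ and $b_i-a_i$ is harmonic, or $a_i$ converges to a minimizer with no singular points in $B_1$. In both cases $t_i\le C\|b_i-a_i\|_1$, by the mean value property or by Lemma~\ref{lem.lin}(i). This is a contradiction.
\end{proof}

We record a consequence. Suppose that $e(u_i,1)\le C\delta_i$ with $\delta_i\to0$, and that $\nabla_yu_i/\delta_i\to w$. Let $w^\perp$ be obtained from $w$ by removing from each component its orthogonal projection on the span of the functions $\de_{x_l}U$. Then
\begin{equation}\label{epslimit}
\frac{\eps(u_i,r)^2}{\delta_i^2}\to I(w^\perp,r)\ \text{ for }r<1,\qquad I(w^\perp,1)\le\liminf_i\frac{e(u_i,1)^2}{\delta_i^2}.
\end{equation}
Indeed, the optimal plane at scale $r$ is the graph of a linear map $T:\R^k\to\R^7$ with $|T|\le C_r\delta_i$. For such planes,
\[
e_\Pi(u_i,r)^2=(1+O(\delta_i^2))\,r^{-n}\int_{B_r}|\nabla_yu_i+T^*\nabla_xu_i|^2,
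\]
and we pass to the limit using strong convergence.

\subsection{Absence of unstable modes}

\begin{prop}\label{prop.modes}
Let $u_i,v_i$ be conical sequences converging to an admissible cylinder $U=\bC(x)$. Let $0<\delta_i\to0$ satisfy $e(u_i,1)\le C\delta_i$.
\begin{enumerate}[(i)]
\item A limit $w$ of $\nabla_yu_i/\delta_i$ has no terms of negative degree. Moreover, $\eps(u_i,r)\le(1+o(1))\,\eps(u_i,1)$ for each $r<1$.
\item If $\|v_i-u_i\|_1\le C\delta_i$, then a limit $z$ of $(v_i-u_i)/\delta_i$ has no terms of degree less than one.
\end{enumerate}
\end{prop}

\begin{proof}
We use the following consequence of \eqref{I}. If $\lambda\notin\mathcal D$ and $w\ne0$, then
\begin{equation}\label{three}
4^{-\lambda}I(w,1)+4^\lambda I(w,\tfrac14)-2I(w,\tfrac12)=\sum_da_d\big(2^{-\lambda}-2^{\lambda-2d}\big)^2>0.
\end{equation}
Write $\eps_i(j)=\eps(u_i,2^{-j})$.

(i) Suppose that the lowest degree $d$ in $w$ is negative. Fix $\lambda\in(d,0)\setminus\mathcal D$, and let $q=2^{-\lambda}>1$. By \eqref{epslimit}, there is $j_0\ge1$ such that, for large $i$, we have $\eps_i(j_0)\ge c\delta_i$ and
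\[
\eps_i(j+1)>q\,\eps_i(j)
\]
for $j=j_0$. Let $N=N_i>j_0$ be the first index at which this inequality fails. It exists because $\eps$ is bounded.

Since $u_i$ is conical, $\eps_i(N)-\eps_i(N-1)\to0$. As $\eps_i(N)>q\,\eps_i(N-1)$, it follows that $\eps_i(N)\to0$. By \eqref{axis},
\[
e(u_i,2^{-j})\le Cq^{j-N}\eps_i(N)\quad\text{for }0\le j\le N.
\]
Lemma~\ref{lem.drift} then shows that $(u_i)_{2^{1-N}}$ converges to the same cylinder $U$.

Apply rotations tending to the identity so that $\{0\}\times\R^k$ is optimal for this new sequence at scale one. Use \eqref{epslimit} for it, normalizing by $\eps_i(N)$. The limit $\tilde w$ satisfies
\[
I(\tilde w^\perp,1)\le4^\lambda,\qquad I(\tilde w^\perp,\tfrac12)=1,\qquad I(\tilde w^\perp,\tfrac14)\le4^{-\lambda}.
\]
This contradicts \eqref{three}.

For the last assertion of (i) we may assume that $\eps(u_i,1)>0$. Rotate so that $e(u_i,1)=\eps(u_i,1)$, and take this number as $\delta_i$. Then $I(w^\perp,\cdot)$ is nondecreasing, and \eqref{epslimit} gives the claim.

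(ii) Suppose that the lowest degree $d$ in $z$ is less than one. Fix $\lambda\in(d,1)\setminus\mathcal D$, and let $q=2^{1-\lambda}>1$ and $D_i(j)=\|v_i-u_i\|_{2^{-j}}$. By Lemma~\ref{lem.nc} and (i), there is $j_0\ge1$ such that, for large $i$, we have $D_i(j_0)\ge c\delta_i$ and
\begin{equation}\label{two}
D_i(j+1)>qD_i(j),\qquad \eps_i(j+1)\le q\,\eps_i(j)
\end{equation}
for $j=j_0$. Let $N=N_i>j_0$ be the first index at which one of these inequalities fails. Both sequences are conical, so $D_i(N)\to0$ as before. By \eqref{axis} and \eqref{two},
\[
e(u_i,2^{-j})\le Cq^j\delta_i\le Cq^{j-N}D_i(N)\quad\text{for }0\le j\le N.
\]
By Lemma~\ref{lem.drift}, $(u_i)_{2^{1-N}}\to U$, and hence also $(v_i)_{2^{1-N}}\to U$. By (i), the second inequality in \eqref{two} holds at $N$ for large $i$. So it is the first one that fails.

By Lemma~\ref{lem.nc}, the limit $\tilde z$ of $(v_i-u_i)_{2^{1-N}}/D_i(N)$ satisfies
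\[
\|\tilde z\|_1\le q^{-1},\qquad\|\tilde z\|_{1/2}=1,\qquad\|\tilde z\|_{1/4}\le q.
\]
Since $\|\tilde z\|_r^2=r^{-2}I(\tilde z,r)$, this contradicts \eqref{three}.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sec.4}

Throughout this section, $\sigma=\gamma_0/10$ and $\beta=1-\sigma$. We first compare two nearby singular points. Then we turn the result into an alternative at each scale, and finally we count scales.

\subsection{Two nearby singular points}

Let $u_i$ be conical and converge to an admissible cylinder $U=\bC(x)$. Let $X_i=(x_i,y_i)$ be bounded. Let $\tilde u_i$ be minimizers, ordered with $u_i$, such that $v_i=\tilde u_i(X_i+\cdot\,)$ is conical. By Lemma~\ref{lem.ordered}, $v_i\to U$ and, along a subsequence, $X_i\to(0,\bar y)$. Set
\[
m_i(R)=\|\tilde u_i-u_i\|_R+\|u_i(X_i+\cdot\,)-u_i\|_R.
\]

\begin{lem}\label{lem.limit}
Suppose that $0<\delta_i\to0$, and that $m_i(R)+e(u_i,R)\le C\delta_iR^2$ for each $R\ge1$ and large $i$. Then, along a subsequence, $\nabla_yu_i/\delta_i\to w$, $x_i/\delta_i\to\xi$, and $(v_i-u_i)/\delta_i$ converges in $L^2_{\rm loc}(\R^n)$ to
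\begin{equation}\label{z}
z=\int_0^1\bar y\cdot w(x,y+s\bar y)\,ds+\xi\cdot\nabla_xU+c\,\rho^{-\gamma}\varphi_1
\end{equation}
for some $c\in\R$. The field $z$ has no terms of degree less than one.
\end{lem}

\begin{proof}
The limits $w$ and $z$ exist by Lemma~\ref{lem.nc}, applied on every ball. The last claim is Proposition~\ref{prop.modes}(ii). To identify $z$, write
\[
v_i-u_i=(\tilde u_i-u_i)(X_i+\cdot\,)+\int_0^1\big(x_i\cdot\nabla_xu_i+y_i\cdot\nabla_yu_i\big)(\cdot+sX_i)\,ds.
\]
The integral and its $y$-part are $O(\delta_i)$ in $L^2_{\rm loc}$. The functions $\de_{x_l}U$ are linearly independent, so $x_i=O(\delta_i)$.

The first term, divided by $\delta_i$, converges to a Jacobi field $\psi$ of one sign and of polynomial growth in $L^2$. The identity above shows that $\rho^3\psi$ is locally bounded. By Lemma~\ref{lem.exp}, $\psi$ is a finite sum of homogeneous fields. If $\psi\ne0$, its term of highest degree has a sign, so it is not orthogonal to $\rho^{-\gamma}\varphi_1$. That degree is therefore $-\gamma$, and $\psi=c\rho^{-\gamma}\varphi_1$.
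\end{proof}

\begin{lem}\label{lem.pair}
Suppose that there are $0<E_i\to0$ and $R_i\ge1/E_i$ such that $(u_i)_{R_i}$ and $(v_i)_{R_i}$ are conical, and
\[
\eps(u_i,R)\le KE_iR^\beta\quad\text{for }1\le R\le R_i.
\]
\begin{enumerate}[(i)]
\item For large $i$, $m_i(R)\le CE_iR^2$ for $1\le R\le R_i$.
\item Suppose also that $E_i\le K\eps(u_i,1)$. Then, after passing to a subsequence that depends only on $(u_i)$, there is a nonzero polynomial of degree at most three on $\R^k$ that vanishes at every limit $\bar y$ obtained as above.
\end{enumerate}
\end{lem}

\begin{proof}
After rotations tending to the identity, we may assume that $e(u_i,1)=\eps(u_i,1)$. By \eqref{axis},
\begin{equation}\label{env}
e(u_i,R)\le CE_iR^\beta\quad\text{for }1\le R\le R_i.
\end{equation}

(i) Let $R^{-2}m_i(R)$ attain its maximum $M_i$ over $[1,R_i]$ at $r_i$. Suppose that $M_i/E_i\to\infty$. Since $m_i$ is bounded, $r_i\le CE_i^{-1/2}$. Hence $r_i/R_i\to0$ and $E_ir_i\to0$. By \eqref{env} and Lemma~\ref{lem.drift}, applied between the scales $r_i$ and $1$, we have $(u_i)_{r_i}\to U$.

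Rescale everything by $r_i$, and put $\delta_i=m_i(r_i)=M_ir_i^2$. This tends to zero by Lemma~\ref{lem.ordered}. By the choice of $r_i$, Lemma~\ref{lem.limit} applies, and by \eqref{env} we have $w=0$. The remaining terms of \eqref{z} have degrees $0$ and $-\gamma$. Therefore $\xi=0$, $c=0$ and $z=0$.

In the rescaled variables, both $v_i-u_i$ and $u_i(X_i+\cdot\,)-u_i$ are then $o(\delta_i)$ in $L^2_{\rm loc}$. Hence so is $\tilde u_i-u_i$. This contradicts the definition of $\delta_i$.

(ii) Take $\delta_i=E_i$, and pass to a subsequence along which $\nabla_yu_i/E_i\to w$. By \eqref{env}, $w$ is a finite sum of terms of degree at most $\beta<1$. By \eqref{epslimit}, applied in $B_2$, we have $w^\perp\ne0$.

Write $w=\sum_j\rho^{d_j}\varphi_jh_j$, where $h_j$ takes values in $\R^k$. Since $w$ is a limit of gradients in $y$, we have $h_j(0,\cdot)=\nabla p_j$ for polynomials $p_j$ with $p_j(0)=0$. These polynomials have the following properties.
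\begin{itemize}
\item We have $\deg p_j\le3$, and $p_j=0$ unless $d_j<1$.
\item We have $\nabla p_1(0)=0$, by Proposition~\ref{prop.modes}(i).
\item If $j$ is translational, then $p_j$ is linear and does not contribute to $w^\perp$.
\end{itemize}
Hence $p_j\ne0$ for some non-translational index $j$, which we fix.

By (i), Lemma~\ref{lem.limit} applies to any limit $\bar y$. The coefficient of $\rho^{d_j}\varphi_j$ in \eqref{z}, restricted to the spine, is
\[
p_j(y+\bar y)-p_j(y),
\]
plus the constant $c$ if $j=1$. Recall that $z$ has no terms of degree less than one. If $j\ge2$, this coefficient must vanish at $y=0$, because $d_j<1$. So $p_j(\bar y)=0$. If $j=1$, its gradient must vanish at $y=0$, because $1-\gamma<1$. So $\nabla p_1(\bar y)=\nabla p_1(0)=0$. In both cases $\bar y$ is a zero of a fixed nonzero polynomial of degree at most three.
\end{proof}

\subsection{The alternative at each scale}

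There is $N_0=N_0(n)$ with the following properties, for every $\theta<1$. The part of a $k$-plane inside $\overline B_{\sqrt n}$ can be covered by $N_0\theta^{-k}$ balls of radius $\theta/2$. Within it, the zero set of a nonzero polynomial of degree at most three can be covered by $N_0\theta^{1-k}$ such balls \cite{YC}. We fix $\theta$, a power of $\frac12$, so small that
\[
3^nN_0\le\theta^{-\sigma}\quad\text{and}\quad c_1\theta^{-\gamma_0}>1.
\]

Let $u$ be $\eta$-conical. A \emph{neighbour at level $j\ge0$} is a pair $(X,\tilde u)$ such that $|X|\le\sqrt n\,\theta^j$, the function $\tilde u(X+\cdot\,)$ is $\eta$-conical, and $\tilde u$ and $u$ are ordered on their common domain. Let $P_j$ be the set of all such points $X$. Define
\begin{gather*}
S_j(\tilde u)=\int_{B_1}|\tilde u_{\theta^j}-u_{\theta^j}|\,(u_{\theta^j}-c_0)_+,\\
E_0=1,\qquad E_{j+1}=\max\big\{\theta^\beta E_j,\ \eps(u,\theta^{j+1})\big\}.
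\end{gather*}
We call the level $j$ \emph{thin} if $P_j$ can be covered by $N_0\theta^{1-k}$ balls of radius $\theta^{j+1}$. We call it \emph{fast} if $S_{j+1}\ge\theta^{-2-\gamma_0}S_j$ for all neighbours at level $j$.

Given $m\in\mathbb N$, let $\cK$ be the set of cylinders with $\gamma\le\frac65$ whose distance to $\cE$ is at least $1/m$. It is compact and consists of admissible cylinders. The distance to the empty set is $+\infty$.

\begin{lem}\label{lem.step}
There are $\eta_1,\eta_2,K>0$ such that the following holds for every $\eta\le\eta_2$, every $\eta$-conical $u$, and every $j\ge0$.
\begin{enumerate}[(i)]
\item The set $P_j$ can be covered by $N_0\theta^{-k}$ balls of radius $\theta^{j+1}$. Moreover, $S_{j+1}\ge\theta^{-1-\gamma_0}S_j$ for all neighbours at level $j$.
\item Suppose that $\dist(u_{\theta^j},\cK)<3\eta_1$. Then $E_{j+1}\le2E_j$, and $\|\tilde u-u\|_{\theta^j}\le KE_j$ for all neighbours at level $j$. Moreover, either $j$ is thin or $E_{j+1}=\theta^\beta E_j$.
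\item Suppose that $\dist(u_{\theta^j},\cK)\ge\eta_1$ and $\dist(u_{\theta^j},\cE)\ge1/m$. Then $j$ is thin or fast.
\end{enumerate}
\end{lem}

\begin{proof}
We first choose $\eta_1$ and $K$ so that (ii) holds for $\eta\le\eta_1$. If this were impossible, there would be a sequence of counterexamples with $\eta_1\to0$ and $K\to\infty$, along which $u_{\theta^j}$ converges to an admissible cylinder. Proposition~\ref{prop.modes}(i) gives
\[
\eps(u,\theta^{j+1})\le2\eps(u,\theta^j)\le2E_j,
\]
so $E_{j+1}\le2E_j$.

If $E_j$ stays away from zero along the sequence, then $E_{j+1}=\theta^\beta E_j$ eventually, and the bound on $\tilde u-u$ is trivial. So assume that $E_j\to0$. By definition, $E_j\ge\theta^j$ and $\eps(u,R\theta^j)\le CE_jR^\beta$ for $1\le R\le\theta^{-j}$. Thus Lemma~\ref{lem.pair} applies to $u_{\theta^j}$, and its first part bounds $\|\tilde u-u\|_{\theta^j}/E_j$. If $E_{j+1}\ne\theta^\beta E_j$, then $E_j\le2\theta^{-\beta}\eps(u,\theta^j)$. By its second part, the sets $\theta^{-j}P_j$ accumulate only on the zero set of a nonzero polynomial of degree at most three in the spine. So $j$ is eventually thin. This proves (ii).

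With $\eta_1$ fixed, we prove (i) and (iii) by letting $\eta\to0$ along counterexamples. Then $u_{\theta^j}\to U\in\cU$. By Lemma~\ref{lem.ordered}, the sets $\theta^{-j}P_j$ accumulate only on the spine of $U$, and the rescaled neighbours converge to $U$. By Lemma~\ref{lem.lin}(iii), the functions $|\tilde u_{\theta^j}-u_{\theta^j}|/S_j$ converge to a positive Jacobi field. (There is nothing to prove if $S_j=0$.) Lemma~\ref{lem.growth} and the choice of $\theta$ give (i).

In (iii), either the spine of $U$ has dimension less than $k$, and then $j$ is eventually thin, or $U$ is a cylinder with $\gamma>\frac65$, and then $j$ is eventually fast.
\end{proof}

By Lemma~\ref{lem.drift} we may decrease $\eta_2$ so that, for every $\eta_2$-conical $u$, every $k$-plane $\Pi$ and every $N$,
\begin{equation}\label{nodrift}
\sum_{l=0}^Ne_\Pi(u,2^{-l})^\alpha\le\eta_2\quad\Longrightarrow\quad\|u_{2^{-N}}-u\|_1<\eta_1.
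\end{equation}

\subsection{Counting scales}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Consider the pairs $(X,t)$ with $X\in\Sing^*(u^t)$. They are covered by countably many sets $Z$, each with its own $m$ and $r_0$, such that for $(X,t)\in Z$ the function
\[
u=u^t(X+r_0\,\cdot)/r_0
\]
is $\eta_2$-conical and satisfies $\dist(u_r,\cE)\ge1/m$ for all $r\le1$. It suffices to treat one such set $Z$. After a dilation we may assume that $r_0=1$.

Fix $(X,t)\in Z$. By Lemma~\ref{lem.step}, we can assign to each level $j$ exactly one of three types: thin, fast, or \emph{decaying}. The last one means that $\dist(u_{\theta^j},\cK)<\eta_1$ and $E_{j+1}=\theta^\beta E_j$. Let $n_T,n_F,n_D$ be the numbers of levels $j<L$ of each type, so that $n_T+n_F+n_D=L$. In Steps 1 and 2, constants may depend on $(X,t)$ but not on $L$.

\emph{Step 1.} We claim that there are infinitely many $L$ such that
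\begin{equation}\label{claim}
\|\tilde u-u\|_{\theta^L}\le C\theta^{n_D-3\sigma L}\quad\text{for all neighbours at level }L.
\end{equation}

Suppose first that $\dist(u_{\theta^j},\cK)<3\eta_1$ for all large $j$. Since $2\le\theta^{-\sigma}$, Lemma~\ref{lem.step}(ii) gives $E_L\le C\theta^{\beta n_D-\sigma L}$, and \eqref{claim} follows for all large $L$.

Otherwise, the levels with $\dist(u_{\theta^j},\cK)<3\eta_1$ split into maximal finite intervals. Let $\mathcal I=\{a,\dots,b-1\}$ be one that contains $n_D(\mathcal I)\ge1$ decaying levels, and let $b_0$ be the last of them. Between the levels $b_0$ and $b$, the rescaled solution moves by at least $2\eta_1$. Since $\|u_{\theta^{j+1}}-u_{\theta^j}\|_1\to0$ as $j\to\infty$, the lengths $|\mathcal I|$ of such intervals tend to infinity if there are infinitely many.

The numbers $E_j$ are bounded, so Lemma~\ref{lem.step}(ii) gives
\[
\eps(u,r)\le T:=C\theta^{\beta n_D(\mathcal I)-\sigma|\mathcal I|}\quad\text{for }\theta^b\le r\le\theta^{b_0}.
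\]
By \eqref{axis} and \eqref{nodrift}, applied to $u_{\theta^{b_0}}$, we must have $C|\mathcal I|\,(|\mathcal I|\,T)^\alpha\ge\eta_2$. That is,
\[
\beta\,n_D(\mathcal I)\le\sigma|\mathcal I|+C\log(2|\mathcal I|).
\]
Hence $n_D(\mathcal I)\le3\sigma|\mathcal I|$ for all but finitely many intervals. If $L$ belongs to none of the intervals, we get $n_D\le3\sigma L+C$. Then \eqref{claim} holds, because its left-hand side is bounded.

\emph{Step 2.} Consider the nested grids of half-open cubes of side $\theta^j$, $j\ge0$. Keep only the cubes that meet the projection of $Z$ to $\R^n$. Give weight $\mu(Q)=1$ to each of the finitely many cubes of side one, and divide the weight of every cube equally among its children. Then
\begin{equation}\label{mass}
\sum\mu(Q)\le C_Z\quad\text{for every family of disjoint cubes.}
\end{equation}
Let $\ell(Q)$ be the side of $Q$. Let $\tau(Q)$ be the smallest closed interval containing all $t'$ such that $(X',t')\in Z$ for some $X'\in Q$.

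Let $Q$ be the cube of side $\theta^L$ that contains $X$. Each ball of radius $\theta^{j+1}$ meets at most $3^n$ cubes of side $\theta^{j+1}$. So Lemma~\ref{lem.step}(i) and the definition of thin levels give
\[
\mu(Q)\ge\theta^{(k+\sigma)L-n_T}.
\]
Let $(X',t')\in Z$ with $X'\in Q$. The point $X'-X$ and the function $\tilde u=u^{t'}(X+\cdot\,)$ form a neighbour at every level $j\le L$. By \eqref{order}, $S_0\ge c|t-t'|$. By Lemma~\ref{lem.step}(i) and the definition of fast levels,
\[
c\,|t-t'|\,\theta^{-(1+\gamma_0)L-n_F}\le S_L\le C\|\tilde u-u\|_{\theta^L}.
\]
For $L$ as in \eqref{claim}, we conclude that
\[
|\tau(Q)|\le C\theta^{(2+\gamma_0-3\sigma)L-n_T}\le C\mu(Q)\,\ell(Q)^{2+\gamma_0-4\sigma-k}.
\]
Let $s=\max\{0,\,k-2-\gamma_0/2\}$, and recall that $\gamma_0=10\sigma$. We have shown that $X$ lies in arbitrarily small cubes $Q$ with
\begin{equation}\label{good}
|\tau(Q)|\,\ell(Q)^s\le\mu(Q)\,\ell(Q)^{\sigma/2}.
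\end{equation}

\emph{Step 3.} Given $l\in\mathbb N$, let $\mathcal Q_l$ be the family of maximal cubes among those of side at most $\theta^l$ that satisfy \eqref{good}. These cubes are disjoint and cover the projection of $Z$. Define
\[
f_l(t)=\sum_{Q\in\mathcal Q_l}\ell(Q)^s\,\chi_{\tau(Q)}(t).
\]
By \eqref{mass} and \eqref{good}, $\int f_l\,dt\le C_Z\theta^{\sigma l/2}$. This is summable in $l$, so $f_l(t)\to0$ for almost every $t$.

The cubes $Q\in\mathcal Q_l$ with $t\in\tau(Q)$ cover $Z^t=\{X:(X,t)\in Z\}$. Hence $\mathcal H^s(Z^t)=0$ for almost every $t$. If $n=9$, then $s=0$ and $Z^t$ is empty. If $n\ge10$, then $s=n-9-\gamma_0/2$.
\end{proof}

Corollary~\ref{cor} follows, since its hypothesis says that $\cE=\emptyset$.

\end{document}
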